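\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ann}{ann}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Res}{\mathcal R}

\begin{document}
\title{A Characterization of C-Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A C-domain is an integral domain whose multiplicative monoid has a finite reduced class semigroup. We prove that a non-local domain $R$ is a C-domain if and only if it is a Mori domain with nonzero conductor, its complete integral closure $\widehat R$ has finite class group, and $\widehat R_{\mathfrak p}^\times/R_{\mathfrak p}^\times$ is finite for each of the finitely many divisorial primes $\mathfrak p$ containing the conductor. In particular, a non-local Noetherian domain is a C-domain precisely when it has finite index in its integral closure and the latter has finite class group. We also characterize the local C-domains. Their characterization involves the $v$-class semigroup, whose finiteness can encode the finiteness of the set of rational points of any projective variety.
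\end{abstract}

\maketitle

\section{Introduction}

The arithmetic of a Krull domain is controlled by its class group, and if this group is finite, then the main finiteness theorems of factorization theory apply. For domains that are not completely integrally closed, the role of the class group is played by the class semigroup, introduced by Geroldinger and Halter-Koch (\cite{Ge-HK04, Ge-HK06}). It is attached to an embedding of a monoid $H$ into a factorial monoid $F$, where two elements of $F$ lie in the same class if they are multiplied into $H$ by the same elements. One calls $H$ a C-monoid if $F$ can be chosen such that $H^\times=H\cap F^\times$ and the non-units of $F$ fall into finitely many classes. A C-domain is a domain whose nonzero elements form a C-monoid. C-monoids are locally tame, they have finite catenary degree, and they satisfy the Structure Theorem for Sets of Lengths (\cite[Theorems 3.3.4 and 4.6.6]{Ge-HK06}). For this reason they are a standard tool for studying non-Krull domains of arbitrary dimension (see \cite{Ge-Ra-Re15, Cz-Do-Ge16, Ge-Zh19}, and \cite{Ge-Ha08, Ka16} for more general concepts).

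This raises the problem of deciding, in ring-theoretic terms, which domains are C-domains. Every C-domain $R$ is a Mori domain, the conductor $\f=(R:\widehat R)$ is nonzero, and the complete integral closure $\widehat R$ is a Krull domain with finite class group. These conditions become sufficient once the residue ring modulo the conductor is finite (\cite[Theorem 2.11.9]{Ge-HK06}; in the non-Noetherian case this has to be understood as the finiteness of $\widehat R/\f$, see the remark at the end of Section 4). Reinhart proved that the additional condition is also necessary if $R$ is Noetherian, semilocal and not local (\cite[Corollary 4.5]{Re13}). Further results concern finitely primary monoids (\cite[Section 2.9]{Ge-HK06}) and seminormal weakly Krull Mori monoids, where the finiteness of local unit indices appears as part of a sufficient condition (\cite[Section 5]{Ge-Ka-Re15}). To the best of our knowledge, no characterization has been available beyond such special classes, even for Noetherian domains (compare \cite[Examples 2.5]{Cz-Do-Ge16} and the introduction of \cite{Ge-Zh19}).

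The following theorem gives a characterization for all domains. We write $\overline R$ for the integral closure of $R$ and, for a prime ideal $\p$ of $R$, we set $\widehat R_\p=(R\setminus\p)^{-1}\widehat R$.

\begin{theorem}\label{main}
Let $R$ be a domain that is not a field and let $\f=(R:\widehat R)$.
\begin{enumerate}
\item If $R$ is not local, then $R$ is a C-domain if and only if it satisfies both of the following conditions. \smallskip
\begin{itemize}
\item[(a)] $R$ is a Mori domain, $\f\neq 0$, and $\Cl(\widehat R)$ is finite. \smallskip
\item[(b)] $\widehat R_\p^\times/R_\p^\times$ is finite for every divisorial prime ideal $\p\supseteq\f$ of $R$.
\end{itemize}
\smallskip
\noindent In this case, $\widehat R^\times/R^\times$ and the additive group $\overline R/R$ are finite. \medskip

\item If $R$ is local with maximal ideal $\m$, then $R$ is a C-domain if and only if it satisfies {\rm (a)} and the following condition. \smallskip
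\begin{itemize}
\item[(c)] The group $\widehat R^\times/(\m:\m)^\times$ and the $v$-class semigroup of $R$ are finite.
\end{itemize}
\smallskip
\noindent If in addition $R$ has finite index in its seminormalization (for instance, if $R$ is seminormal), then $R$ is a C-domain if and only if {\rm (a)} holds and {\rm (b)} holds for all $\p\neq\m$.
\end{enumerate}
\end{theorem}

Only finitely many prime ideals occur in (b). The condition is much weaker than the finiteness of $\widehat R/\f$. Indeed, every factorial domain is the residue ring $R/\f$ of some non-local C-domain. For Noetherian domains, on the other hand, we can remove the semilocal hypothesis from Reinhart's theorem.

\begin{corollary}\label{noeth}
A Noetherian domain $R$ that is not a field is a C-domain if and only if $\overline R$ is a finitely generated $R$-module, $\Cl(\overline R)$ is finite, and one of the following holds.
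\begin{itemize}
\item[(i)] $\overline R/R$ is finite.
\item[(ii)] $R$ is local, its maximal ideal is an ideal of $\overline R$, and its $v$-class semigroup is finite.
\end{itemize}
\end{corollary}

For example, a finitely generated domain over an infinite field is a C-domain only if it is integrally closed. Condition (c) is of a multiplicative nature and is less explicit than (b). This reflects an actual difficulty of the local case. In the final remark, we attach to every projective variety $Z$ over a field $k$ a local Noetherian domain that is a C-domain if and only if $Z(k)$ is finite. \medskip

Section 2 collects what we need about Mori domains and class semigroups. In Section 3, we prove the key finiteness statement. It concerns a local Mori domain and an overring that differs from it only at the maximal ideal, and it is here that the additive structure enters. In Section 4, we descend from $\widehat R$ to $R$ by finitely many steps of this kind and prove Theorem \ref{main} and Corollary \ref{noeth}.

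\section{Notation and Preliminaries}

\subsection{Mori domains}

Rings are commutative and unital, and local rings need not be Noetherian. Let $R$ be a domain with quotient field $K\neq R$. For subsets $N,X,Y\subseteq K$, we set $X^\bullet=X\setminus\{0\}$, $XY=\{xy \mid x\in X,\ y\in Y\}$,
\[
(N:X)=\{z\in K\mid zX\subseteq N\}\quad\text{and}\quad (N:_Y X)=(N:X)\cap Y,
\]
and we omit the braces if $X=\{x\}$. We will mainly be concerned with the set of \textit{residuals}
\[
\Res(N;X,Y)=\{(N:_Y x)\mid x\in X\}.
\]

A subset $X\subseteq K$ is \textit{fractional} if $X^\bullet\neq\emptyset$ and $(R:X)\neq0$. The sets $(R:X)$ with $X$ fractional are the \textit{divisorial fractional ideals} of $R$. A nonzero intersection of divisorial fractional ideals is divisorial. Two such ideals $I,I'$ are \textit{isomorphic} if $I'=zI$ for some $z\in K^\times$, and the isomorphism classes form the \textit{$v$-class semigroup} of $R$.

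The \textit{complete integral closure} $\widehat R$ consists of all $z\in K$ for which $\{1,z,z^2,\ldots\}$ is fractional. It contains $\overline R$, as well as $(I:I)$ for every nonzero ideal $I$. The domain $R$ is \textit{seminormal} if $z\in K$ and $z^2,z^3\in R$ imply $z\in R$. The smallest seminormal overring of $R$ is its \textit{seminormalization}. It contains every $z\in K$ such that $z^n\in R$ for all large $n$. \medskip

A \textit{Mori domain} is a domain with the ascending chain condition on divisorial ideals. Noetherian domains and Krull domains are Mori. A Mori domain $R$ has the following standard properties (see \cite{Ba00} and \cite[Chapter 2]{Ge-HK06}).
\begin{itemize}
\item[\textbf{(M1)}] Every ascending chain of divisorial fractional ideals with fractional union is stationary. Every fractional set $X$ has a finite subset $X_0$ with $(R:X_0)=(R:X)$.
\item[\textbf{(M2)}] Every localization of $R$ is a Mori domain.
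\item[\textbf{(M3)}] $R\cap\widehat R^\times=R^\times$. If $(R:\widehat R)\neq0$, then $\widehat R$ is a Krull domain and every divisorial fractional ideal of $\widehat R$ is a divisorial fractional ideal of $R$.
\end{itemize}

The next two lemmas, and Lemma \ref{sigma} below, are versions of known facts on annihilators and on divisorial primes (see \cite{Ro89, Ho-Lu-Vi88}). We prove them in the form in which they will be used. An \textit{annihilator ideal} of a ring $\Lambda$ is an ideal $\ann(Z)$ with $Z\subseteq\Lambda$.

\begin{lemma}\label{ann}
Let $\Lambda$ be a ring with the ascending chain condition on annihilator ideals.
\begin{itemize}
\item[(i)] If $z\in\Lambda$ and $Q\supseteq\ann(z)$ is a prime ideal, then there is $r\in\Lambda$ such that $\ann(rz)$ is a prime ideal contained in $Q$.
\item[(ii)] Only finitely many prime ideals are annihilator ideals. In particular, $\Lambda$ has finitely many minimal prime ideals.
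\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $r$ such that $I=\ann(rz)$ is maximal among the ideals of this form contained in $Q$. Let $ab\in I$ and $a\notin I$. Then $\ann(brz)\supsetneq I$, so this ideal contains an element $s\notin Q$. Since $I\subseteq\ann(srz)\subseteq Q$, we get $b\in\ann(srz)=I$. \smallskip

\noindent (ii) The map $I\mapsto\ann(I)$ is an inclusion-reversing involution on the annihilator ideals, so these also satisfy the descending chain condition. Suppose that infinitely many of them are prime. As there are no infinite chains, Ramsey's theorem provides pairwise incomparable prime annihilator ideals $P_1,P_2,\ldots$. Then the annihilator ideals $P_1\cap\cdots\cap P_n$ decrease strictly, a contradiction. Minimal prime ideals are annihilator ideals by (i) with $z=1$.
\end{proof}

\begin{lemma}\label{acc}
Let $A$ be a Mori domain, let $B$ be an overring of $A$, and let $\cc$ be an ideal of $B$ that is a divisorial fractional ideal of $A$. Then $B/\cc$ satisfies the ascending chain condition on annihilator ideals.
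\end{lemma}

\begin{proof}
Let $(I_n/\cc)_{n\geq1}$ be an ascending chain of annihilator ideals and set $I_n'=(\cc:_B I_n)\supseteq\cc$. The sets $(\cc:I_n')$ form an ascending chain of divisorial fractional ideals of $A$ inside the fractional set $(\cc:\cc)$. This chain is stationary by (M1), and $I_n=B\cap(\cc:I_n')$.
\end{proof}

\subsection{Class semigroups and C-domains}

Monoids are commutative and cancellative, and $\mathsf q(F)$ denotes the quotient group of a monoid $F$. Let $H$ be a submonoid of a factorial monoid $F$. For $y\in F$, we put
\[
D(y)=\{z\in F\mid yz\in H\}.
\]
The relation $D(y)=D(y')$ is a congruence on $F$. The classes of $1$ and of the non-units of $F$ form the \textit{reduced class semigroup} of $H$ in $F$. If it is finite and $H\cap F^\times=H^\times$, then $H$ is a \textit{C-monoid} defined in $F$. A domain $R$ is a \textit{C-domain} if $R^\bullet$ is a C-monoid.

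There is a canonical choice for $F$. Let $T$ be a Krull domain with quotient field $K$ and let $\mathcal P$ be its set of height-one primes. The divisor theory of $T$ gives an embedding of $T^\bullet$ into $F_T=T^\times\times\mathcal F(\mathcal P)$, where $\mathcal F(\mathcal P)$ is the free abelian monoid on $\mathcal P$, such that the exponents $\mathsf v_P$ on $\mathsf q(F_T)$ extend the essential valuations of $T$. We have $T^\bullet=F_T\cap K^\times$ and $\mathsf q(F_T)/K^\times\simeq\Cl(T)$, and every element of $F_T$ is a greatest common divisor of finitely many elements of $T^\bullet$. For $w\in\mathsf q(F_T)$, the set
\[
I_w=\{x\in K^\times\mid xw\in F_T\}\cup\{0\}=\{x\in K\mid \mathsf v_P(x)\geq-\mathsf v_P(w)\text{ for all }P\in\mathcal P\}
\]
is a divisorial fractional ideal of $T$, and $I_wI_{w^{-1}}\subseteq T$.

\begin{proposition}\label{known}
Every C-domain $R$ satisfies condition {\rm (a)} of Theorem \ref{main}, and $R^\bullet$ is a C-monoid defined in $F_{\widehat R}$.
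\end{proposition}

\begin{proof}
This is contained in \cite[Theorems 2.9.11 and 2.9.13]{Ge-HK06}.
\end{proof}

We may therefore restrict our attention to domains with property (a). \medskip

\begin{center}
\textit{From now on, $R$ is a domain with quotient field $K\neq R$ that satisfies {\rm (a)}. We write $T=\widehat R$, $\f=(R:T)$, $F=F_T$ and $H=R^\bullet$, and $\Sigma$ is the set of divisorial prime ideals of $R$ containing $\f$.}
\end{center}
\medskip

By Proposition \ref{known} and (M3), $R$ is a C-domain if and only if there are only finitely many sets $D(y)$ with $y\in F\setminus F^\times$.

\begin{lemma}\label{sigma}
The set $\Sigma$ is finite. If $\q$ is a prime ideal of $R$ and $z\in T\setminus R_\q$, then there is $\p\in\Sigma$ with $\p\subseteq\q$ and $z\notin R_\p$. In particular, $R=T\cap\bigcap_{\p\in\Sigma}R_\p$.
\end{lemma}

\begin{proof}
Let $c\in\f^\bullet$. By Lemma \ref{acc}, we may apply Lemma \ref{ann} to $R/cR$. For $\p\in\Sigma$, we have $c(R:\p)\subseteq R$ and $\p=(cR:_R c(R:\p))$. Hence $\p/cR$ is an annihilator ideal, and so $\Sigma$ is finite.

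If $z\in T\setminus R_\q$, then $cz\in R$, and the annihilator of $cz+cR$ is $(R:_R z)/cR\subseteq\q/cR$. Thus there is $r\in R$ such that $\p=(R:_R rz)$ is a prime ideal contained in $\q$. It is divisorial and contains $(R:_R z)\supseteq\f$, whence $\p\in\Sigma$ and $z\notin R_\p$. The last assertion follows since $R$ is the intersection of all $R_\q$.
\end{proof}

\begin{lemma}\label{translate}
Let $N=R$, or let $R$ be local and $N$ its maximal ideal. If $\Res(N;X,Y)$ is finite for all additive subgroups $X,Y\subseteq K$ with $XY\subseteq T$, then $R$ is a C-domain.
\end{lemma}

\begin{proof}
Fix a system of representatives of the finite group $\mathsf q(F)/K^\times$. Every $y\in F\setminus F^\times$ has the form $y=xw$, where $w$ is one of the representatives and $x\in I_w$. If $z\in D(y)$, then $yz\in K^\times$, so $z=x'w^{-1}$ with $x'\in I_{w^{-1}}$. Moreover, $yz=xx'$ is a non-unit of $R$, because it is a non-unit of $F$. Therefore
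\[
D(y)=w^{-1}\,(N:_{I_{w^{-1}}}x)^\bullet ,
\]
and the finiteness of the sets $\Res(N;I_w,I_{w^{-1}})$ leaves finitely many possibilities for $D(y)$.
\end{proof}

\section{Residuals in local Mori domains}

\noindent We now show that, in a local situation, the finiteness of a unit index forces the finiteness of all sets of residuals. \medskip

\begin{center}
\textit{In this section, $A$ is a local Mori domain with maximal ideal $\m$ and quotient field $K$, and $B\neq A$ is an overring of $A$ such that every element of $\m$ has a power in $\cc=(A:B)$. We denote by $J$ the radical of $\cc$ in $B$.}
\end{center}
\medskip

Since $A\neq B$, we have $\m\neq0$ and $\cc\subseteq\m$. Hence $\cc\neq0$ and $J\cap A=\m$. By Lemmas \ref{ann} and \ref{acc}, we can write
\[
J=P_1\cap\cdots\cap P_r
\]
with prime ideals $P_1,\ldots,P_r$ of $B$. We emphasize that $B$ need not be integral over $A$, so the $P_j$ need not be maximal.

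We will use a lemma of B.\,H. Neumann \cite{Ne54}: if a group is a union of finitely many cosets of subgroups, then one of these subgroups has finite index.

\begin{lemma}\label{radical}
The set $1+J$ is a subgroup of $B^\times$. If $B^\times/A^\times$ is finite, then $J/\m$ is finite.
\end{lemma}

\begin{proof}
If $z\in J$, then $z^n\in\m$ for some $n$, and $1-z$ divides the unit $1-z^n$ in $B$. Hence $1+J$ is the kernel of $B^\times\to(B/J)^\times$.

Suppose that $B^\times/A^\times$ is finite. As $(1+J)\cap A^\times=1+\m$, there are $u_1,\ldots,u_n\in1+J$ with $1+J=\bigcup_{i}u_i(1+\m)$. This means that
\[
J=\bigcup_{i=1}^n\bigl((u_i-1)+u_i\m\bigr).
\]
By Neumann's lemma, some $u_i\m$ has finite index in $J$. Since multiplication by $u_i^{-1}$ is an automorphism of the additive group $J$, so does $\m$.
\end{proof}

\begin{lemma}\label{rankone}
If $X,Y\subseteq K$ and $XY\subseteq B$, then $|\Res(J;X,Y)|\leq2^r$.
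\end{lemma}

\begin{proof}
It suffices to show that $(P:_Y x)\in\{Y,(P:_Y X)\}$ for every prime ideal $P$ of $B$ and every $x\in X$. Suppose that $xy_0\notin P$ for some $y_0\in Y$ and let $y\in(P:_Y x)$. For all $x'\in X$, we have
\[
(x'y)(xy_0)=(xy)(x'y_0)\in P,
\]
and all four factors lie in $B$. Thus $x'y\in P$, which shows that $(P:_Y x)=(P:_Y X)$.
\end{proof}

\begin{proposition}\label{key}
Let $X,Y\subseteq K$ be additive subgroups with $XY\subseteq B$.
\begin{itemize}
\item[(i)] If $J/\m$ is finite, then $\Res(\m;X,Y)$ is finite.
\item[(ii)] If $B^\times/A^\times$ is finite, then $\Res(A;X,Y)$ is finite.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume that $X\neq0$. By Lemma \ref{rankone}, it is enough to fix $Y'\in\Res(J;X,Y)$ and to consider only those $x\in X$ with $(J:_Y x)=Y'$. For these elements we have $(\m:_Y x)=(\m:_{Y'}x)$, so we may also assume that $Y'\neq0$. Since $x\cc Y'\subseteq A$ for every $x\in X$, the set $Y'$ is fractional. By (M1), there are $y_1,\ldots,y_k\in Y'$ with
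\[
(A:\{y_1,\ldots,y_k\})=(A:Y').
\]
To each $x$ under consideration we assign the element $(xy_1+\m,\ldots,xy_k+\m)$ of the finite set $(J/\m)^k$. If $x$ and $x'$ yield the same element, then $x-x'\in(A:Y')$ and hence
\[
(x-x')Y'\subseteq A\cap J=\m.
\]
Consequently $(\m:_{Y'}x)=(\m:_{Y'}x')$, and the assertion follows. \smallskip

\noindent (ii) Let $X_1$ be the set of all $x\in X$ with $xY\cap A^\times\neq\emptyset$. If $x\in X\setminus X_1$, then $(A:_Y x)=(\m:_Y x)$, and there are finitely many such sets by (i) and Lemma \ref{radical}. Suppose that $X_1\neq\emptyset$ and fix $x_0\in X$ and $y_0\in Y$ with $x_0y_0\in A^\times$. If $x\in X$, $y\in Y$ and $xy\in A^\times$, then $(xy_0)(x_0y)\in A^\times$, whence $xy_0\in B^\times$. Therefore $X_1\subseteq y_0^{-1}B^\times$ meets only finitely many cosets of $A^\times$. As $(A:_Y x)$ depends only on $xA^\times$, the proof is complete.
\end{proof}

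The remaining two lemmas of this section serve to control the integral closure. The first one does not depend on the hypotheses of the section. It adapts a classical argument for the multiplicative groups of field extensions (compare \cite{Br65}).

\begin{lemma}\label{infinite}
Let $A_0\subseteq E\subseteq C$ be domains such that $A_0$ is local with infinite residue field and $C$ is integral over $A_0$. If $C^\times/E^\times$ is finite, then $C=E$.
\end{lemma}

\begin{proof}
Let $t\in C$ be a root of a monic polynomial $g$ over $A_0$. For $a\in A_0$, the element $t-a$ divides $g(a)$ in $C$. Hence $t-a\in C^\times$ for all $a$ outside finitely many residue classes. We thus find $a,a'\in A_0$ with $a'-a\in A_0^\times$ such that $t-a$ and $t-a'$ are units in the same coset of $E^\times$. Then
\[
\frac{a'-a}{t-a'}=\frac{t-a}{t-a'}-1\in E,
\]
so $(t-a')^{-1}\in E\cap C^\times$. Since $C$ is integral over $E$, we have $E\cap C^\times=E^\times$, and therefore $t\in E$.
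\end{proof}

\begin{lemma}\label{closure}
Let $C$ be the integral closure of $A$ in $B$. If $B^\times/A^\times$ is finite, then $C/A$ is finite.
\end{lemma}

\begin{proof}
The group $C^\times/A^\times$ is finite, so by Lemma \ref{infinite} we may assume that $A/\m$ is finite. We have $J\subseteq C$, and the prime ideals $P_j\cap C$ lie over $\m$ and are thus maximal. Hence $C/J$ is a finite product of fields. By Lemma \ref{radical}, we have $1+J\subseteq C^\times$, so the map $C^\times\to(C/J)^\times$ is surjective. The image of $A^\times$ is finite and has finite index. Therefore $(C/J)^\times$ is finite, and so is $C/J$. Since $J/\m$ is finite by Lemma \ref{radical}, the ring $C/\m$ is finite.
\end{proof}

\section{Localizations of C-domains}

\noindent We return to the domain $R$. The necessity of condition (b) is a direct consequence of the definition.

\begin{lemma}\label{necessary}
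Let $R$ be a C-domain and let $\p$ be a prime ideal with $\p\neq R\setminus R^\times$. Then $T_\p^\times/R_\p^\times$ is finite.
\end{lemma}

\begin{proof}
There is a non-unit $s\in R\setminus\p$, and $s\notin T^\times$ by (M3). Clearing denominators and multiplying by $s$, we can represent every coset in $T_\p^\times/R_\p^\times$ by an element $u\in T\setminus T^\times$. Then $D(u)\cup\{0\}=T\cap u^{-1}R$, and the localization of this module at $\p$ is $T_\p\cap u^{-1}R_\p=u^{-1}R_\p$. Hence $D(u)$ determines the coset $uR_\p^\times$.
\end{proof}

For the converse, we number $\Sigma=\{\p_1,\ldots,\p_n\}$ in such a way that $\p_j\subseteq\p_i$ implies $j\leq i$, and we define
\[
R_0=T\qquad\text{and}\qquad R_i=R_{i-1}\cap R_{\p_i}\quad\text{for }1\leq i\leq n.
\]
By Lemma \ref{sigma}, we have $R_n=R$. We further set
\[
A_i=R_{\p_i}\qquad\text{and}\qquad B_i=(R\setminus\p_i)^{-1}R_{i-1}\subseteq T_{\p_i}.
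\]
If $A_i=B_i$, then $R_i=R_{i-1}$. The other steps are covered by the next lemma.

\begin{lemma}\label{step}
If $A_i\neq B_i$, then $A_i\subseteq B_i$ satisfies the hypotheses of Section 3.
\end{lemma}

\begin{proof}
By (M2), $A_i$ is a local Mori domain. Put $I=(R:R_{i-1})$. Since $1\in R_{i-1}\subseteq T$, property (M1) yields $z_1,\ldots,z_k\in R_{i-1}$ with $I=\bigcap_{l}(R:_R z_l)$. Let $\q$ be a prime ideal with $I\subseteq\q\subseteq\p_i$. Then $\q$ contains some $(R:_R z_l)$, that is, $z_l\notin R_\q$. By Lemma \ref{sigma}, there is $j$ with $\p_j\subseteq\q$ and $z_l\notin R_{\p_j}$. The first property gives $j\leq i$, and the second gives $j\geq i$ because $z_l\in R_{i-1}$. Hence $\q=\p_i$. It follows that every element of $\p_iA_i$ has a power in $IA_i\subseteq(A_i:B_i)$.
\end{proof}

\begin{proposition}\label{sufficient}
\leavevmode
\begin{itemize}
\item[(i)] If $T_\p^\times/R_\p^\times$ is finite for all $\p\in\Sigma$, then $R$ is a C-domain, and $T^\times/R^\times$ and $\overline R/R$ are finite.
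\item[(ii)] Let $R$ be local with maximal ideal $\m$ and of finite index in its seminormalization. If $T_\p^\times/R_\p^\times$ is finite for all $\p\in\Sigma\setminus\{\m\}$, then $R$ is a C-domain.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X,Y\subseteq K$ be additive subgroups with $XY\subseteq T$. \smallskip

\noindent (i) All groups $B_i^\times/A_i^\times\subseteq T_{\p_i}^\times/R_{\p_i}^\times$ are finite. We show by induction on $i$ that $\Res(R_i;X,Y)$ is finite. For $i=0$, this set equals $\{Y\}$. Let $i\geq1$ and assume, as we may, that $A_i\neq B_i$. For each of the finitely many $Y'\in\Res(R_{i-1};X,Y)$, put
\[
X'=(R_{i-1}:_X Y').
\]
Then $X'$ and $Y'$ are additive groups with $X'Y'\subseteq B_i$. If $x\in X$ and $(R_{i-1}:_Y x)=Y'$, then $x\in X'$ and
\[
(R_i:_Y x)=(A_i:_{Y'}x)\in\Res(A_i;X',Y').
\]
The set on the right is finite by Lemma \ref{step} and Proposition \ref{key}(ii). This completes the induction. In particular, $\Res(R;X,Y)$ is finite, and $R$ is a C-domain by Lemma \ref{translate}.

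By Lemma \ref{sigma}, the group $T^\times/R^\times$ embeds into $\prod_{\p\in\Sigma}T_\p^\times/R_\p^\times$, so it is finite. Finally, consider the chain
\[
\overline R=\overline R\cap R_0\supseteq\overline R\cap R_1\supseteq\cdots\supseteq\overline R\cap R_n=R.
\]
Its $i$-th quotient embeds into $C_i/A_i$, where $C_i$ is the integral closure of $A_i$ in $B_i$. Hence $\overline R/R$ is finite by Lemma \ref{closure}. \smallskip

\noindent (ii) If $\m\notin\Sigma$, then (i) applies. Otherwise $\m=\p_n$, $A_n=R$ and $B_n=R_{n-1}$. The first $n-1$ steps of the above induction show that $\Res(R_{n-1};X,Y)$ is finite. If $R_{n-1}=R$, we are done by Lemma \ref{translate}. If not, let $J$ be the radical of $(R:R_{n-1})$ in $R_{n-1}$. All large powers of an element of $J$ lie in $R$. Thus $J$ is contained in the seminormalization of $R$, and $J/\m=J/(J\cap R)$ is finite. For $x\in X$, with $Y'=(R_{n-1}:_Y x)$ and $X'$ as above, we have
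\[
(\m:_Y x)=(\m:_{Y'}x)\in\Res(\m;X',Y').
\]
By Proposition \ref{key}(i), the set $\Res(\m;X,Y)$ is therefore finite, and Lemma \ref{translate} applies again.
\end{proof}

It remains to treat arbitrary local domains. Here the argument is purely multiplicative. The subgroup $V$ in its first part is a standard ingredient of the theory of C-monoids (\cite[Sections 2.8 and 2.9]{Ge-HK06}).

\begin{proposition}\label{local}
Let $R$ be local with maximal ideal $\m$ and set $U=(\m:\m)^\times$. Then $R$ is a C-domain if and only if $T^\times/U$ and the $v$-class semigroup of $R$ are finite.
\end{proposition}

\begin{proof}
For $y\in F$, put $D_0(y)=\{z\in F\mid yz\in\m^\bullet\}$. We have $D_0(y)=D(y)$ if $y\notin F^\times$, and $D_0(y)=y^{-1}\m^\bullet$ if $y\in F^\times=T^\times$. All these sets are invariant under multiplication by $U$.

Let $R$ be a C-domain. Since $uD(y)=D(u^{-1}y)$ for $u\in T^\times$, the group $T^\times$ acts on the finite set $\{D(y)\mid y\in F\setminus F^\times\}$. The kernel $V$ of this action has finite index. If $y\in\m^\bullet$, then $y\notin F^\times$ by (M3) and $1\in D(y)$, so $V\subseteq D(y)=D_0(y)$. Hence $V\m\subseteq\m$ and $V\subseteq U$. Thus $T^\times/U$ is finite, and there are only finitely many sets $D_0(y)$ with $y\in F$.

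Let $I$ be a non-principal divisorial fractional ideal. Up to isomorphism, $I=(R:X)$ with $\emptyset\neq X\subseteq R^\bullet$. We have $IX\subseteq\m$, since $zx\in R^\times$ with $z\in I$ and $x\in X$ would give $I=zR$. Let $d$ be a greatest common divisor of $X$ in $F$. If $z\in I^\bullet$, then $zX\subseteq F$ and hence $zd\in F$. It follows that
\[
dI^\bullet=\bigcap_{x\in X}D_0(xd^{-1}),
\]
which leaves finitely many possibilities for $dI^\bullet$. An equality $dI^\bullet=d'I'^{\bullet}$ forces $d^{-1}d'\in K^\times$, so that $I$ and $I'$ are isomorphic. Hence the $v$-class semigroup is finite.

Conversely, assume both finiteness conditions. For $y\in F\setminus F^\times$, the set
\[
yD(y)\cup\{0\}=R\cap I_{y^{-1}}
\]
is a divisorial ideal of $R$ by (M3). If the ideals belonging to $y$ and $y_0$ are isomorphic, then $D(y)=eD(y_0)$ for some $e\in\mathsf q(F)$. It therefore suffices to fix $y_0\in F\setminus F^\times$ and to show that only finitely many sets $D(y)$ have this form.

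Let $g(y)$ be a greatest common divisor of $D(y)$ and fix $c\in\f^\bullet$. If $y$ is a greatest common divisor of $a_1,\ldots,a_k\in T^\bullet$, then $ca_jy^{-1}\in D(y)$ for all $j$, whence $g(y)$ divides $c$. Now $D(y)=eD(y_0)$ implies $e\in g(y)g(y_0)^{-1}T^\times$. As $c$ has finitely many divisors in $F$ up to units, $e$ lies in one of finitely many cosets of $T^\times$, and hence in one of finitely many cosets of $U$. Since $D(y_0)$ is invariant under $U$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{known}, we may assume (a) throughout. \smallskip

\noindent (1) If $R$ is not local, then no prime ideal equals $R\setminus R^\times$. Hence (b) is necessary by Lemma \ref{necessary}. Its sufficiency and the two finiteness statements are Proposition \ref{sufficient}(i). \smallskip

\noindent (2) The first equivalence is Proposition \ref{local}. The second follows from Lemma \ref{necessary} and Proposition \ref{sufficient}(ii).
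\end{proof}

\begin{proof}[Proof of Corollary \ref{noeth}]
A Noetherian domain $R$ is Mori, it satisfies $\widehat R=\overline R$, and its conductor is nonzero exactly if $\overline R$ is a finitely generated $R$-module. So we may again assume (a).

If (i) holds, then $R/\f$ acts faithfully on the finite group $T/R$, whence $T/\f$ is finite. For $\p\in\Sigma$, the kernel of $T_\p^\times\to(T_\p/\f_\p)^\times$ lies in $1+\f_\p\subseteq R_\p^\times$. Thus $T_\p^\times/R_\p^\times$ is finite, and $R$ is a C-domain by Proposition \ref{sufficient}(i). If (ii) holds, then $(\m:\m)=T$ and Theorem \ref{main}(2) applies.

Conversely, let $R$ be a C-domain. If $R$ is not local, then (i) holds by Theorem \ref{main}(1). Let $R$ be local and put $E=(\m:\m)$. By Theorem \ref{main}(2), the group $T^\times/E^\times$ and the $v$-class semigroup are finite. If $R/\m$ is infinite, then $T=E$ by Lemma \ref{infinite}, and (ii) holds. If $R/\m$ is finite, then so is the finitely generated $R/\m$-module $E/\m$. As $1+\m\subseteq R^\times$, the group $E^\times/R^\times$ is finite, and hence so is $T^\times/R^\times$. Together with Lemma \ref{necessary}, this shows that $T_\p^\times/R_\p^\times$ is finite for all $\p\in\Sigma$. Now (i) follows from Proposition \ref{sufficient}(i).
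\end{proof}

\noindent\textbf{Remark.} (1) Without the Noetherian hypothesis, the residue ring $R/\f$ of a non-local C-domain can be an arbitrary factorial domain $S$. Let $T=S[x,y]$ be a polynomial ring and let $R=S+yT$. Then $\widehat R=T$, $\f=yT$, $R/\f\simeq S$ and $R^\times=T^\times$. The ring $R$ is not local, since $y$ and $1-y$ are non-units. For $g,h\in T^\bullet$, we have $gh\in R$ if and only if $g(x,0)h(x,0)\in S$. Hence $D(g)$ depends only on whether $g(x,0)$ is zero, a nonzero constant, or non-constant, and $R$ is a C-domain. \medskip

\noindent (2) The sufficient condition recalled in the introduction is often quoted with $R/\f$ in place of $\widehat R/\f$. The two versions agree for Noetherian domains, but not for Mori domains. Let $L$ be an infinite field with a finite subfield $k$. The non-local Mori domain $R=k+yL[y]$ has $\widehat R=L[y]$ and $\f=yL[y]$, so it satisfies (a) and $R/\f\simeq k$ is finite. However, $\widehat R_\f^\times/R_\f^\times\simeq L^\times/k^\times$ is infinite, and $R$ is not a C-domain by Lemma \ref{necessary}. \medskip

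\noindent (3) Let $k$ be a field and let $Z$ be a projective variety over $k$. After a Veronese embedding, we may assume that $Z\subseteq\mathbb P^{n-1}$ is cut out by a set $\mathcal Q$ of quadratic forms. Let $M$ be the maximal ideal of $T=k[[x_1,\ldots,x_n,y_1,\ldots,y_n]]$. Let $W$ be the space of all forms $\sum_{i,j}c_{ij}x_iy_j$ such that the matrix $(c_{ij})$ is symmetric and
\[
\sum_{i\leq j}q_{ij}c_{ij}=0\qquad\text{for every}\quad\sum_{i\leq j}q_{ij}t_it_j\in\mathcal Q .
\]
Then $\m=W+M^3$ is an ideal of $T$, and $R=k+\m$ has finite codimension in $T$. By the Eakin--Nagata theorem, $R$ is a local Noetherian domain, with factorial integral closure $T=(\m:\m)$ and conductor $\m$. Thus (a) and the first half of (c) hold, and (b) holds vacuously for $\p\neq\m$. We claim that $R$ is a C-domain if and only if $Z(k)$ is finite.

Here $F=T^\bullet$, and $D(g)=(\m:_T g)^\bullet$ for $g\in M^\bullet$. If $g\in M^2$, then $(\m:_T g)$ equals $T$ or $M$. If $g$ has linear part $\ell\neq0$, then $(\m:_T g)$ consists of all $h\in M$ whose linear part $\ell'$ satisfies $\ell\ell'\in W$. A nonzero product of two linear forms can lie in $W$ only if its factors are $\sum a_ix_i$ and $\sum b_iy_i$ with $a,b\in k^n\setminus\{0\}$. The matrix $(a_ib_j)$ is symmetric exactly if $a$ and $b$ are proportional, and in this case the product lies in $W$ exactly if $[a]\in Z(k)$. Hence, apart from $T$, $M$ and $M^2$, the ideals $(\m:_T g)$ with $g\in M^\bullet$ are precisely
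\[
M^2+k\sum_i a_ix_i\qquad\text{and}\qquad M^2+k\sum_i a_iy_i\qquad\text{with }[a]\in Z(k),
\]
which proves the claim. By Theorem \ref{main}(2), the $v$-class semigroup of $R$ is finite if and only if $Z(k)$ is finite. For instance, if $Z$ is an elliptic curve over $\mathbb Q$, then $R$ is a C-domain if and only if $Z(\mathbb Q)$ has rank zero.

\end{document}
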